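\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Toeplitz operators on Fock spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a reproducing kernel estimate that is valid on every weighted Fock space over the complex plane. It implies that, whatever the weight, the Berezin transform controls Toeplitz operators with positive measure symbols up to the square of a logarithm. On spaces of finite order, $T_\mu$ is bounded if $\widetilde\mu(z)=O(\log^{-2}|z|)$ and compact if $\widetilde\mu(z)=o(\log^{-2}|z|)$. The squared logarithm is optimal, even for weights $e^{-\phi}$ with $\phi$ smooth and $\Delta\phi\geq1$. We also estimate singular values and obtain a sharp testing theorem for polynomials.
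\end{abstract}
\maketitle

\section{Introduction}

By a weight we mean a locally integrable function $w\geq0$ on $\C$. The weighted Fock space $F^2_w$ consists of the entire functions $f$ with
$$\|f\|^2:=\int_\C|f(z)|^2w(z)\,dA(z)<\infty,$$
$dA$ being area measure. We keep the Gaussian factor inside the weight, so the standard Fock space of \cite{Zh} corresponds to $w=\frac{\alpha}{\pi}e^{-\alpha|z|^2}$. Call $w$ \emph{admissible} if $F^2_w$ is a non-zero Hilbert space with bounded point evaluations. This only says that the reproducing kernel $K(z,\xi)=K_\xi(z)$ exists, and it holds for every positive continuous $w$ with $F^2_w\neq\{0\}$. Put $k_z=K_z/\|K_z\|$.

Throughout, $\mu$ is a locally finite positive Borel measure on $\C$. Its Toeplitz operator and its Berezin transform are
$$T_\mu f(z):=\int_\C f\,\overline{K_z}\,d\mu,\qquad \widetilde\mu(z):=\int_\C|k_z|^2d\mu .$$
We interpret $T_\mu$ through its quadratic form $\int|f|^2d\mu$. Thus $T_\mu$ is bounded, or compact, exactly when the embedding $F^2_w\to L^2(\mu)$ is, and $\sup\widetilde\mu\leq\|T_\mu\|$.

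The basic theorem on positive Toeplitz operators is the converse: $T_\mu$ is bounded if $\widetilde\mu$ is bounded, and compact if $\widetilde\mu$ vanishes at infinity. It was proved for the standard space by Isralowitz and Zhu \cite{IZ}. For $w=e^{-\phi}$ it was obtained in \cite{HL,SV} when $\Delta\phi\asymp1$, in \cite{OP} when $\Delta\phi$ is a doubling measure, and in \cite{SY} for a class of smooth radial $\phi$. Chen \cite{Ch}, building on \cite{CFP}, proved it for a Gaussian multiplied by an $A_\infty$-type weight. All these proofs use the hypothesis on $w$ to get pointwise kernel estimates on disks of a known size; see \cite{LWZ,PRWW} for recent kernel estimates under other structural hypotheses. On the negative side, Nazarov and Volberg \cite{NV} showed that testing on kernels is insufficient for model subspaces of the Hardy space.

We ask how much of the theorem survives when nothing is assumed about $w$. The answer involves the measure
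$$d\lambda(z):=K(z,z)w(z)\,dA(z).$$
Its total mass is $\dim F^2_w$, and $\lambda(E)$ may be viewed as the dimension of the part of the space that lives on $E$. For the standard space, $d\lambda=\frac\alpha\pi dA$. Let $D(z,r)$ be the \emph{closed} disk with center $z$ and radius $r$, and set
$$L(z):=\log\big(e+\lambda(D(0,6|z|))\big).$$
The main result is the following.

\begin{theorem}\label{bdd}
There is an absolute constant $C$ such that for every admissible weight $w$, every $\mu$ and every $f\in F^2_w$,
$$\int_\C|f(z)|^2\frac{d\mu(z)}{L(z)^2}\leq C\sup_{z\in\C}\widetilde\mu(z)\,\|f\|^2 .$$
Consequently, $\sup\widetilde\mu\leq\|T_\mu\|\leq C\sup\widetilde{L^2\mu}$.
\end{theorem}

For $m>0$, we say that the space has \emph{order at most $m$} if $K(z,z)\leq\exp(C(1+|z|)^m)$ for some $C$. By the mean value inequality, the lower bound $w\geq\exp(-C(1+|z|)^m)$ is enough for this. In such a space $L(z)\lesssim\log(e+|z|)$, and the logarithm can be moved outside the Berezin transform. We write $\|\cdot\|_e$ for the distance to the compact operators.

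\begin{theorem}\label{ess}
Let $w$ be admissible and let $F^2_w$ have finite order. Then
$$\|T_\mu\|\lesssim\sup_{z\in\C}\widetilde\mu(z)\log^2(e+|z|).$$
If the right-hand side is finite, then also $\|T_\mu\|_e\lesssim\limsup_{|z|\to\infty}\widetilde\mu(z)\log^2|z|$. The implicit constants do not depend on $\mu$.
\end{theorem}

\begin{corollary}\label{cpt}
In the setting of Theorem \ref{ess}, if $\widetilde\mu$ is bounded and $\widetilde\mu(z)=o(\log^{-2}|z|)$ as $|z|\to\infty$, then $T_\mu$ is compact.
\end{corollary}

Let $s_n(T)$ denote the singular values of a compact operator $T$, and let $\mathcal S_p$ be the Schatten class of those $T$ with $\sum s_n(T)^p<\infty$.

\begin{theorem}\label{schatten}
Let $w$ be admissible and let $F^2_w$ have order at most $m$. If $\widetilde\mu(z)\lesssim(1+|z|)^{-\gamma}$ for some $\gamma>0$, then
$$s_n(T_\mu)\lesssim n^{-\gamma/m}\log^2(n+1).$$
In particular, $T_\mu\in\mathcal S_p$ for every $p>m/\gamma$.
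\end{theorem}

This range of $p$ is already optimal on the standard space, where $m=2$. The next theorem shows that the squared logarithm in Theorems \ref{bdd} and \ref{ess} cannot be replaced by anything smaller. In particular, the classical criteria fail for general subharmonic weights.

\begin{theorem}\label{sharp}
Let $\alpha>0$. There is a $C^\infty$ subharmonic function $\varphi$ such that $w=e^{-\alpha|z|^2-\varphi}$ is admissible, $F^2_w$ has order at most $2$, and the following hold for every unbounded non-decreasing $\eta:[0,\infty)\to[1,\infty)$.
\begin{enumerate}
\item[(a)] For some $\mu$ with $\widetilde\mu$ bounded, the Toeplitz operator with symbol $\eta(|z|)\log^{-2}(e+|z|)\,d\mu(z)$ is unbounded.
\item[(b)] For some $\mu$ with $\widetilde\mu(z)\lesssim\eta(|z|)\log^{-2}(e+|z|)$, $T_\mu$ is unbounded.
\item[(c)] For some $\mu$ with $\widetilde\mu(z)\lesssim\log^{-2}(e+|z|)$, $T_\mu$ is not compact.
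\end{enumerate}
\end{theorem}

For a general weight we have no natural radius and no pointwise decay of the kernel to work with. Our substitute is Theorem \ref{kernel}. Roughly, it says that if a square $Q$ contains $a$ and is not much larger than $|a-b|$, then
$$|K(a,b)|\lesssim\log N\left(\int|k_z(a)|^2d\nu_Q(z)\right)^{1/2}\left(\int|k_z(b)|^2d\nu_Q(z)\right)^{1/2}$$
up to a small error. Here $\nu_Q$ is a probability measure depending only on $Q$, and $N$ is the $\lambda$-measure of a surrounding disk. The second logarithm counts the squares needed to connect a given point with all the others.

Several ingredients have earlier sources. Division by $z-a$ was used by Lin and Rochberg \cite{LR}, and then by Chen \cite{Ch}, to bound kernels from below near the diagonal. We combine it with Cauchy integrals of annihilating measures, a classical tool in the study of bounded point evaluations (see \cite{Th}). The resulting inequality resembles Simon's correlation inequality \cite{Si}. Lemma \ref{pairs} is a variant of the semi-separated pair decompositions of computational geometry \cite{AH}. Our example is built from spaces of discrete Cauchy transforms, which appear in this context in \cite{BMS,NV}; spaces of this kind were given equivalent area norms in \cite{BB}.

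Section \ref{pre} collects three auxiliary lemmas, and Section \ref{rke} contains the kernel estimates. Theorems \ref{bdd} and \ref{ess} are proved in Section \ref{bc}, Theorem \ref{schatten} in Section \ref{sp}, and Theorem \ref{sharp} in Section \ref{sh}. Section \ref{app} treats polynomials and weighted composition operators.

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for a two-sided bound. Constants are absolute unless a finite order or decay hypothesis is in force, in which case they may depend on it. A square $Q$ has side length $\ell(Q)$ and center $c_Q$, and $3D$ is the concentric triple of a disk $D$.

\section{Preliminaries}\label{pre}

The positive results hold in a slightly wider setting. In Sections \ref{pre}--\ref{sp}, $\omega$ is a locally finite positive Borel measure on $\C$, and $H\neq\{0\}$ is a Hilbert space of entire functions that carries the norm of $L^2(\omega)$, has bounded point evaluations, and satisfies
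\begin{equation}\label{div}
f\in H,\ f(a)=0\quad\Longrightarrow\quad \frac{f(z)}{z-a}\in H .
\end{equation}
Every admissible $F^2_w$ qualifies, with $d\omega=w\,dA$, because the quotient is bounded for $|z-a|\le1$ and dominated by $|f|$ elsewhere. By \eqref{div} the functions in $H$ have no common zero, so $K(z,z)$ is positive and continuous. Put
$$d\lambda=K(z,z)\,d\omega,\qquad d\tau=K(z,z)\,d\mu,\qquad\rho(a,b)=|\langle k_a,k_b\rangle|\leq1 .$$
Then $\tau(E)$ is the trace of the Toeplitz operator with symbol $\mu|_E$, and
\begin{equation}\label{ber}
\widetilde\mu(z)=\int_\C\rho(z,a)^2d\tau(a).
\end{equation}
For $g\geq0$ we write $\E_g(E,F)=\int_E\int_F\rho(a,b)g(a)g(b)\,d\tau(b)\,d\tau(a)$.

\begin{lemma}\label{dual}
Let $E$ be a Borel set and let $v\geq1$ be a locally bounded Borel function. If $\E_g(E,E)\leq M\int_Ev^2g^2d\tau$ for all bounded, compactly supported $g\geq0$, then $\int_E|f|^2v^{-2}d\mu\leq M\|f\|^2$ for all $f\in H$.
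\end{lemma}
\begin{proof}
For a bounded, compactly supported complex function $g$,
$$\left|\int_E\langle f,k_a\rangle\overline{g(a)}\,d\tau(a)\right|\leq\|f\|\left\|\int_Eg(a)k_a\,d\tau(a)\right\|\leq\|f\|\,\E_{|g|}(E,E)^{1/2}.$$
Take the supremum over $\int_Ev^2|g|^2d\tau\leq1$, and note that $|\langle f,k_a\rangle|^2d\tau(a)=|f(a)|^2d\mu(a)$.
\end{proof}

We say that a square $Q$ \emph{links} two distinct points $a,b$ if it contains at least one of them and $\ell(Q)\leq12|a-b|$.

\begin{lemma}\label{pairs}
Let $E$ be a bounded Borel set, $n\geq1$ an integer and $r>0$. There are finitely many Borel sets $E_i,F_j\subset E$ and squares $Q_i$ meeting $E$ such that
\begin{enumerate}
\item[(1)] $\sum_i\mathbf 1_{E_i}\leq4n$, $\sum_j\mathbf 1_{F_j}\leq4$ and $\tau(F_j)\leq2^{-n}\tau(E)$;
\item[(2)] if $a,b\in E$ and $|a-b|>r$, then either $a,b\in F_j$ for some $j$, or $a,b\in E_i$ for some $i$ such that $Q_i$ links $a$ and $b$.
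\end{enumerate}
\end{lemma}
\begin{proof}
We use the standard fact that there are four dyadic grids such that every axis-parallel square of side $\ell$ lies in a square of side at most $6\ell$ from one of them (see \cite{HP}). Hence any $a\neq b$ lie in a grid square of side at most $12|a-b|$.

We may assume $r<\operatorname{diam}E$. Fix a power of two $\ell_0<r/2$. In each grid, the squares that meet $E$ and satisfy $\ell_0\leq\ell(Q)\leq12\operatorname{diam}E$ form a finite forest, with edges between parents and children. Give a vertex $Q$ the mass $\tau(Q\cap E)$ if $\ell(Q)=\ell_0$, and mass zero otherwise. For a subtree $\mathcal T$, let $E(\mathcal T)$ be the part of $E$ covered by its vertices of side $\ell_0$.

Every finite tree has a vertex whose removal leaves components of at most half the total mass. Perform $n$ rounds. In each round, remove such a vertex $Q$ from every current component $\mathcal T$, and record $(E(\mathcal T),Q)$ as one of the pairs $(E_i,Q_i)$. Let the $F_j$ be the sets $E(\mathcal T)$ of the components left at the end. Taking the four grids together gives (1).

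For (2), choose a grid with a square of side at most $12|a-b|$ containing both points. Consider the path joining the squares of side $\ell_0$ that contain $a$ and $b$. Every vertex on it links $a$ and $b$. If the path survives, then $a$ and $b$ lie in the same $F_j$. Otherwise the first vertex removed from it is a $Q_i$ with $a,b\in E_i$.
\end{proof}

\begin{lemma}\label{order}
Let $H$ have order at most $m$. There is $C$ such that, for all $r\geq1$ and all integers $n\geq0$, some closed subspace of codimension at most $Cr^m+n$ consists of functions with
$$|f(z)|\leq2^{-n}\|f\|\,|k_0(z)|,\qquad|z|\leq r.$$
Moreover, $\lambda(D(0,r))\lesssim r^m$ for $r\geq1$.
\end{lemma}
\begin{proof}
Since $k_0(0)\neq0$, Jensen's formula shows that $k_0$ has $O(r^m)$ zeros in $D(0,4r)$ and that the mean of $\log^+(1/|k_0|)$ on $|z|=4r$ is $O(r^m)$. Let $\|f\|=1$, and let $f$ vanish at these zeros, counted with multiplicity. Then $f/k_0$ is holomorphic on $D(0,4r)$, and the mean of $\log^+|f/k_0|$ on the boundary is $O(r^m)$. By subharmonicity, $|f/k_0|\leq2^{C'r^m}$ on $D(0,2r)$. If $f$ also vanishes at $0$ to order at least $C'r^m+n$, the Schwarz lemma gives the stated bound.

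The Toeplitz operator with symbol $\omega|_{D(0,r)}$ has norm at most $1$, and its form is at most $4^{-n}\|f\|^2$ on this subspace. By the min--max principle, its trace $\lambda(D(0,r))$ is $O(r^m)$.
\end{proof}

\section{Reproducing kernel estimates}\label{rke}

To each square $Q$ we attach the probability measure
$$d\nu_Q(z):=\frac{\ell(Q)^2}{\pi\left(\ell(Q)^2+|z-c_Q|^2\right)^2}\,dA(z).$$

\begin{theorem}\label{kernel}
Let $D$ be a closed disk and $N\geq e+\lambda(3D)$. For a square $Q$, put
$$\Theta_Q(a):=N^{-2}+\int_{3D}\rho(z,a)^2d\nu_Q(z).$$
If $a,b\in D$ and $Q$ links $a$ and $b$, then
$$\rho(a,b)\lesssim\log N\cdot\Theta_Q(a)^{1/2}\,\Theta_Q(b)^{1/2}.$$
\end{theorem}

We prepare the proof with two lemmas. Fix $D$, $N$ and distinct points $a,b\in D$. Put
$$u(\xi)=\frac{\xi-a}{\xi-b},\qquad h=\log|u|\in[-\infty,\infty],\qquad\delta=N^{-6},\qquad J=\{t\in\R:|t|\geq1\}.$$
Outside $3D$ we have $|h|\leq\log2$. Therefore
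\begin{equation}\label{inside}
\{|h-t|<\delta\}\subset3D,\qquad t\in J.
\end{equation}
For $t\in J$ the set $\{h=t\}$ is a circle. We parametrize it by $u(z)=e^{t+i\theta}$ and let $\Av_t$ denote the mean over $z$ with respect to $d\theta/2\pi$. The function $P(y)=|1-e^{2y}|^{-1}$, with $P(0)=\infty$, satisfies
\begin{equation}\label{P}
P(y)\leq\min\{1,e^{-2y}\}\,(1+|y|^{-1}).
\end{equation}
Define
$$\Psi(t)=\int_{\{|h-t|\geq\delta\}}P(t-h)|k_a|^2d\omega,\qquad\varepsilon(t)=\int_{\{|h-t|<\delta\}}P(t-h)^{1/2}d\lambda .$$
By \eqref{inside}, \eqref{P} and Tonelli's theorem,
\begin{equation}\label{eps}
\int_J\varepsilon(t)\,dt\lesssim\delta^{1/2}\lambda(3D)\leq N^{-2}.
\end{equation}

\begin{lemma}\label{circle}
Let $t\in J$ and $\varepsilon(t)<\infty$. Then $\omega(\{h=t\})=0$, and for every unit vector $f\in H$,
$$\left|\int_{\{h>t\}}f\,\overline{k_a}\,d\omega\right|\leq\left(\Av_t|\langle f,k_z\rangle|^2\right)^{1/2}\Psi(t)^{1/2}+\varepsilon(t).$$
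\end{lemma}
\begin{proof}
The first claim holds because $P(0)=\infty$. For $z$ on the circle let
$$q_z(\xi)=\frac{u(\xi)}{u(\xi)-u(z)}=\frac{z-b}{a-b}\cdot\frac{\xi-a}{\xi-z}.$$
Expanding in a geometric series gives, for $h(\xi)\neq t$,
\begin{equation}\label{means}
\Av_tq_z(\xi)=\mathbf 1_{\{h>t\}}(\xi),\qquad\Av_t|q_z(\xi)|^2=P(t-h(\xi)).
\end{equation}
Every unit vector of $H$ is bounded by $K(\xi,\xi)^{1/2}$ at $\xi$. Since $\varepsilon(t)<\infty$ and $P$ is bounded on $\{|y|\geq\delta\}$, it follows that $\Av_t\int|q_zfk_a|\,d\omega<\infty$. Fubini's theorem now gives
\begin{equation}\label{fub}
\int_{\{h>t\}}f\,\overline{k_a}\,d\omega=\Av_t\int_\C q_zf\,\overline{k_a}\,d\omega .
\end{equation}

The function $f_1=f-\langle f,k_z\rangle k_z$ vanishes at $z$. By \eqref{div}, $q_zf_1\in H$. This function vanishes at $a$, so it is orthogonal to $k_a$. Consequently,
\begin{align*}
\left|\int_\C q_zf\,\overline{k_a}\,d\omega\right|&\leq|\langle f,k_z\rangle|\int_\C|q_zk_zk_a|\,d\omega\\
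&\leq|\langle f,k_z\rangle|\left(\int_{\{|h-t|\geq\delta\}}|q_z|^2|k_a|^2d\omega\right)^{1/2}+\int_{\{|h-t|<\delta\}}|q_z|\,d\lambda .
\end{align*}
Insert this in \eqref{fub}, and apply the Cauchy--Schwarz inequality in $\theta$ together with \eqref{means}.
\end{proof}

For $f=k_a$, both sides of Lemma \ref{circle} involve the probability measure $|k_a|^2d\omega$. This allows us to bound the tails of that measure by means of $\rho^2$.

\begin{lemma}\label{tail}
For $s\in\R$ and $c\in\C$, put $I=J\cap[s-\log N-3,\,s+2]$ and
$$X=\int_\C\min\{1,e^{2(h-s)}\}|k_a|^2d\omega,\qquad Y(c)=\int_Je^{-2|t-s|}\Av_t\rho(z,c)^2\,dt .$$
Then
\begin{enumerate}
\item[(1)] $\int_Ie^{2(t-s)}\Psi(t)\,dt\lesssim X\log N$;
\item[(2)] $X\lesssim Y(a)\log N+N^{-2}$;
\item[(3)] if $Q$ is a square containing $a$ and $e^s=\ell(Q)/|a-b|\leq12$, then $Y(c)\lesssim\int_{3D}\rho(z,c)^2d\nu_Q(z)$.
\end{enumerate}
\end{lemma}
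\begin{proof}
(1) By \eqref{P}, for $t\leq s+2$ and any $x$,
$$e^{2(t-s)}P(t-x)\leq e^4\min\{1,e^{2(x-s)}\}\,(1+|t-x|^{-1}).$$
The integral of the last factor over $\{t\in I:|t-x|\geq\delta\}$ is at most $2|I|+2\log(1/\delta)\lesssim\log N$. Take $x=h(\xi)$ and integrate against $|k_a|^2d\omega$.

(2) Let $x\geq s-\log N$ and $x'=\min\{x,s\}$. The interval $[x'-3,x')$ meets $I$ in a set of measure at least $1$. If instead $x<s-\log N$, then $e^{2(x-s)}\leq N^{-2}$. In both cases,
$$\min\{1,e^{2(x-s)}\}\leq N^{-2}+e^6\int_Ie^{2(t-s)}\mathbf 1_{\{t<x\}}\,dt .$$
Take $x=h(\xi)$, integrate against $|k_a|^2d\omega$, and use Lemma \ref{circle} with $f=k_a$. Since $e^{2(t-s)}\leq e^8e^{-2|t-s|}$ on $I$, part (1) and \eqref{eps} give
\begin{align*}
X&\lesssim N^{-2}+\int_Ie^{2(t-s)}\left(\Av_t\rho(z,a)^2\right)^{1/2}\Psi(t)^{1/2}dt\\
&\lesssim N^{-2}+Y(a)^{1/2}(X\log N)^{1/2}.
\end{align*}
As $X$ is finite, (2) follows.

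(3) Write $\ell=\ell(Q)$. We have $dt\,d\theta=|a-b|^2|z-a|^{-2}|z-b|^{-2}dA(z)$ and $e^{-2|t-s|}\leq4e^{2s}|u|^2(e^{2s}+|u|^2)^{-2}$. Thus
$$e^{-2|t-s|}\,dt\,d\theta\leq\frac{4\ell^2\,dA(z)}{\left(e^{2s}|z-b|^2+|z-a|^2\right)^2}.$$
From $\ell\leq e^s|z-b|+12|z-a|$ and $|a-c_Q|\leq\ell$ we get $\ell+|z-c_Q|\lesssim e^s|z-b|+|z-a|$. Hence the right-hand side is $\lesssim d\nu_Q(z)$. By \eqref{inside}, only points of $3D$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
We may assume $a\in Q$. Let $e^s=\ell(Q)/|a-b|$ and $I_0=J\cap[s-2,s+2]$, so that $|I_0|\geq2$. Lemma \ref{circle} with $f=k_b$, the bound \eqref{eps} and Lemma \ref{tail}(1),(2) yield
\begin{align*}
\int_{I_0}\left|\int_{\{h>t\}}k_b\overline{k_a}\,d\omega\right|dt&\lesssim Y(b)^{1/2}(X\log N)^{1/2}+N^{-2}\\
&\lesssim\log N\,\big(Y(a)+N^{-2}\big)^{1/2}\big(Y(b)+N^{-2}\big)^{1/2}.
\end{align*}
Now interchange $a$ and $b$, and replace $h,t,s$ by $-h,-t,-s$. The function $Y$ does not change, and parts (1) and (2) hold for all real $s$. So the same bound holds with $\{h<t\}$ in place of $\{h>t\}$. For almost every $t\in I_0$ the two inner integrals add up to $\langle k_b,k_a\rangle$. Lemma \ref{tail}(3) then gives the assertion.
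\end{proof}

The same estimates bound local traces.

\begin{proposition}\label{trace}
For every closed disk $D$,
$$\tau(D)\lesssim\big(1+\lambda(3D)\big)\sup_{3D}\widetilde\mu .$$
\end{proposition}
\begin{proof}
Let $R$ be the radius of $D$ and $Q$ the circumscribed square. Given $a\in D$, choose $b\in D$ with $|a-b|\geq R$ and let $e^s=2R/|a-b|\leq2$. Outside $3D$ we have $e^{2(h-s)}\geq1/16$. By Lemma \ref{tail}, for every $N\geq e+\lambda(3D)$,
\begin{align*}
1&\leq\int_{3D}|k_a|^2d\omega+16X\\
&\leq\int_{3D}\rho(z,a)^2d\lambda(z)+C\log N\int_{3D}\rho(z,a)^2d\nu_Q(z)+CN^{-2}.
\end{align*}
Take $N=e+\sqrt{2C}+\lambda(3D)$, so that the last term is at most $1/2$. Then integrate over $a\in D$ with respect to $\tau$ and use \eqref{ber}.
\end{proof}

\section{Bounded and compact Toeplitz operators}\label{bc}

We first prove a local estimate. In this section $g\geq0$ is bounded and has compact support.

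\begin{proposition}\label{local}
Let $E$ be a Borel subset of a closed disk $D$, and let $N\geq e+\lambda(3D)$. Suppose that $\widetilde\mu\leq M$ on $E$, that $\tau(E)\leq N^2M$, and that $\int_{3D}\widetilde\mu\,d\nu_Q\leq M$ for every square $Q$ meeting $E$. Then
$$\E_g(E,E)\lesssim M\log^2N\int_Eg^2d\tau .$$
\end{proposition}
\begin{proof}
Since $\tau(\{a\})\leq\widetilde\mu(a)$, the diagonal $a=b$ contributes at most $M\int_Eg^2d\tau$. For the other pairs, apply Lemma \ref{pairs} with $n=\lceil2\log_2N\rceil$ and any $r>0$. Then $\tau(F_j)\leq M$, and $\int_E\Theta_{Q_i}d\tau\leq2M$ by \eqref{ber}. By Theorem \ref{kernel}, the pairs with $|a-b|>r$ contribute at most a constant times
\begin{align*}
&\sum_j\left(\int_{F_j}g\,d\tau\right)^2+\log N\sum_i\left(\int_{E_i}\Theta_{Q_i}^{1/2}g\,d\tau\right)^2\\
&\qquad\leq M\sum_j\int_{F_j}g^2d\tau+2M\log N\sum_i\int_{E_i}g^2d\tau\leq M(4+8n\log N)\int_Eg^2d\tau .
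\end{align*}
It remains to let $r\to0$.
\end{proof}

Taking $E=D$ and using Proposition \ref{trace} and Lemma \ref{dual}, we obtain for every closed disk $D$
\begin{equation}\label{disk}
\int_D|f|^2d\mu\lesssim\log^2\big(e+\lambda(3D)\big)\sup_{3D}\widetilde\mu\cdot\|f\|^2,\qquad f\in H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bdd}]
Let $M=\sup\widetilde\mu<\infty$ and $N(r)=e+\lambda(D(0,3r))$. The function $N$ is non-decreasing and right-continuous, and $L(z)=\log N(2|z|)\geq1$. By Proposition \ref{trace}, $\tau(\{z:N(|z|)\leq x\})\lesssim xM$. Summing over dyadic $x$ gives $\int N(|z|)^{-2}d\tau\lesssim M$. Hence, for every square $Q$,
\begin{equation}\label{psi}
\psi_Q(a):=N(|a|)^{-2}+\int_\C\rho(z,a)^2d\nu_Q(z)\quad\text{satisfies}\quad\int_\C\psi_Q\,d\tau\lesssim M .
\end{equation}
For $j\geq0$ define
\begin{gather*}
S_j=\{2^j\leq L<2^{j+1}\},\qquad U_j=\{z:\log N(|z|)\geq2^{j+1}\},\\
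V_j=\{L\geq2^j\}\setminus U_j .
\end{gather*}
If $|a|\leq|b|$ and $a\in S_j$, then $a\in V_j$ and $b\in V_j\cup U_j$. Therefore
$$\E_g(\C,\C)\leq2\sum_j\E_g(V_j,V_j)+2\sum_j\E_g(S_j,U_j).$$

For the first sum, exhaust $V_j$ by the sets $V_j\cap D(0,r)$ with $\log N(r)<2^{j+1}$. Proposition \ref{local} applies to them with $N=\exp(2^{j+1})$ and a constant multiple of $M$. Since $\sum_j4^j\mathbf 1_{V_j}\leq2L^2$,
$$\sum_j\E_g(V_j,V_j)\lesssim M\sum_j4^j\int_{V_j}g^2d\tau\lesssim M\int_\C L^2g^2d\tau .$$

For the second sum, suppose that $S_j$ and $U_j$ are non-empty. If $a\in S_j$ and $b\in U_j$, then $N(|b|)>N(2|a|)$, so $|b|>2|a|$. Let $r_j=\sup_{S_j}|a|$, which is positive by right-continuity. Then $|b|\geq2r_j$, and the single square $Q=[-r_j,r_j]^2$ links all these pairs. Theorem \ref{kernel}, with $D=D(0,|b|)$ and $N=N(|b|)$, gives
$$\rho(a,b)\lesssim L(b)\,\psi_Q(a)^{1/2}\psi_Q(b)^{1/2}.$$
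By \eqref{psi} and the Cauchy--Schwarz inequality,
$$\E_g(S_j,U_j)\lesssim M\left(\int_{S_j}g^2d\tau\right)^{1/2}\left(\int_\C L^2g^2d\tau\right)^{1/2}\leq2^{-j}M\int_\C L^2g^2d\tau .$$
Sum over $j$ and apply Lemma \ref{dual} with $v=L$. The last assertion of the theorem follows on replacing $\mu$ by $L^2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ess}]
We may assume that $\widetilde\mu(z)\log^2(e+|z|)$ is bounded. Let $R_j=\exp(2^j)$, and for $j\geq1$ put
\begin{gather*}
A_j=\{R_j\leq|z|<R_{j+1}\},\qquad D_j=D(0,R_{j+2}),\\
M_j=\sup_{|z|\geq R_{j-1}}\widetilde\mu(z)+R_j^{-1}\sup_\C\widetilde\mu .
\end{gather*}
If a square $Q$ meets $\{|z|\geq R_j\}$, then the density of $\nu_Q$ is $\lesssim R_j^{-2}$ on $D(0,R_{j-1})$, a disk of area $\pi R_j$. Hence $\int\widetilde\mu\,d\nu_Q\lesssim M_j$. By Lemma \ref{order} and Proposition \ref{trace}, there is $\beta$, independent of $j$ and $\mu$, such that $N_j=R_j^\beta$ satisfies
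$$N_j\geq e+\lambda(3D_j),\qquad\tau(D_j)\leq N_j^2M_j .$$
Proposition \ref{local} therefore gives
$$\E_g(A_j\cup A_{j+1},A_j\cup A_{j+1})\lesssim4^jM_j\int_{A_j\cup A_{j+1}}g^2d\tau .$$
The square $Q=[-R_j,R_j]^2$ links every point of $D(0,R_j)$ with every point of $A_{j+1}$. Apply Theorem \ref{kernel} with $D_j$ and $N_j$. Since $\int_{D_j}\Theta_Q\,d\tau\lesssim M_j$, we get
$$\E_g(D(0,R_j),A_{j+1})\lesssim2^jM_j\int_\C g^2d\tau .$$
Up to order, every pair of points of $\{|z|\geq R_i\}$ is covered by one of these two estimates with $j\geq i$. Summing and using Lemma \ref{dual}, we find
$$\int_{|z|\geq R_i}|f|^2d\mu\lesssim\sup_{j\geq i}4^jM_j\cdot\|f\|^2,\qquad i\geq1 .$$
Here $4^jM_j\leq4\sup_{|z|\geq R_{j-1}}\widetilde\mu(z)\log^2|z|+4^jR_j^{-1}\sup\widetilde\mu$. The remaining part of $\mu$ gives a trace class operator, whose trace is bounded in Proposition \ref{trace}. Taking $i=1$ proves the norm estimate, and letting $i\to\infty$ proves the essential norm estimate.
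\end{proof}

Corollary \ref{cpt} is the case where the upper limit vanishes.

\section{Schatten $p$-class Toeplitz operators}\label{sp}

\begin{proof}[Proof of Theorem \ref{schatten}]
By Corollary \ref{cpt}, $T_\mu$ is compact. For $j\geq0$, cover the ring $\{2^j\leq|z|<2^{j+1}\}$ by a bounded number of disks $D$ of radius $2^j/6$ centered in it. Their triples lie in $\{2^{j-1}\leq|z|\leq2^{j+2}\}$. By \eqref{disk} and Lemma \ref{order}, the integral of $|f|^2d\mu$ over the ring is $\lesssim(j+1)^22^{-j\gamma}\|f\|^2$. Hence
$$\int_{|z|\geq r}|f|^2d\mu\lesssim r^{-\gamma}\log^2(e+r)\,\|f\|^2,\qquad r\geq1 .$$
Now use Lemma \ref{order} with $r=n^{1/m}$. On a subspace of codimension at most $(C+1)n$,
$$\int_\C|f|^2d\mu\lesssim\left(4^{-n}\widetilde\mu(0)+n^{-\gamma/m}\log^2(n+1)\right)\|f\|^2 .$$
The min--max principle gives the estimate for $s_n(T_\mu)$.
\end{proof}

\section{Sharpness}\label{sh}

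We first construct a finite-dimensional example. One logarithm comes from adding equal contributions over the scales of a Cantor set. The other comes from a fine lattice of poles, which makes the kernel logarithmically larger on the diagonal than away from it.

\begin{lemma}\label{model}
Let $n\geq1$ and $A=4^n$. There are a set $Z\subset D(0,2A^3)$ with mutual distances at least $1$, numbers $\sigma_a>0$ $(a\in Z)$, and a measure $\mathfrak m$ with smooth density, supported in $D(0,2A^3)\setminus Z$ and of mass at most $1$, with the following properties. If
$$S(z,\xi)=\sum_{a\in Z}\frac{\sigma_a}{(z-a)\overline{(\xi-a)}},$$
then
\begin{enumerate}
\item[(1)] $\int|S(z,\xi)|^2d\mathfrak m(\xi)\lesssim1+S(z,z)$ for all $z\notin Z$;
\item[(2)] $\int S(\xi,\xi)\,d\mathfrak m(\xi)\lesssim A^7$;
\item[(3)] $\int\big|\sum_ay_a\sqrt{\sigma_a}/(\xi-a)\big|^2d\mathfrak m(\xi)\gtrsim n^2$ for some unit vector $y\in\ell^2(Z)$.
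\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C=\{\sum_{j=0}^{2n-1}d_j4^j:d_j\in\{0,1\}\}\subset[0,A^2/3]$. This set has $A$ points, and a disk of radius $r\geq1$ contains $O(\sqrt r)$ of them. Let $Z$ consist of the points of $D(0,2A^3)$ whose real and imaginary parts lie in $\frac12+\Z$. Let $\mathfrak m_0$ be a sum of smooth radial probability measures, one on each disk $D(x,1/4)$, $x\in\mathcal C$. Put
$$\varrho(z)=A+\dist(z,\mathcal C),\qquad\sigma_a=A^{3/2}\varrho(a)^{-1/2},\qquad\mathfrak m=nA^{-3/2}\mathfrak m_0 .$$
The mass of $\mathfrak m$ is $nA^{-1/2}\leq1$. Property (2) holds because $\sigma_a\leq A$, $\#Z\lesssim A^6$, and the support of $\mathfrak m$ is at distance at least $1/4$ from $Z$.

(1) At most one $a\in Z$ satisfies $|z-a|<1/2$. Its term has squared $L^2(\mathfrak m)$ norm
$$\frac{\sigma_a^2}{|z-a|^2}\int\frac{d\mathfrak m(\xi)}{|\xi-a|^2}\lesssim nA^{-1/2}S(z,z)\leq S(z,z).$$
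Let $S'$ be the sum of the other terms. Since $\varrho(a)\geq\max\{A,|\operatorname{Im}a|\}$, the sum of $\varrho(a)^{-1/2}$ over any disk of radius $r\geq1$ is $\lesssim r^2(r+A)^{-1/2}$. Let $\xi$ be in the support of $\mathfrak m$ and let $d=1+|z-\xi|$. Grouping the points $a$ according to the dyadic size of $1+\min\{|z-a|,|\xi-a|\}$, we get
\begin{equation}\label{Sprime}
A^{-3/2}|S'(z,\xi)|\lesssim\sum_{j\geq0}\frac{2^j}{(2^j+d)(2^j+A)^{1/2}}\lesssim\frac{\log(e+A/d)}{(d+A)^{1/2}} .
\end{equation}
If $|z|>A^3$, then $d\gtrsim A^3$, so $|S'|\lesssim1$ and (1) follows. Suppose $|z|\leq A^3$. Grouping the points $\xi$ according to the dyadic size of $d$, we obtain from \eqref{Sprime}
$$\int|S'|^2d\mathfrak m\lesssim nA^{3/2}\sum_{2^j\gtrsim1+\dist(z,\mathcal C)}\frac{2^{j/2}\log^2(e+A2^{-j})}{2^j+A}\lesssim nA^{3/2}\varrho(z)^{-1/2}.$$
On the other hand, all lattice points $a$ with $|a-z|\leq A$ belong to $Z$ and satisfy $\varrho(a)\leq2\varrho(z)$. Thus
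$$S(z,z)\gtrsim A^{3/2}\varrho(z)^{-1/2}\sum_{|a-z|\leq A}|a-z|^{-2}\gtrsim nA^{3/2}\varrho(z)^{-1/2},$$
which proves (1).

(3) Let $\Phi(a)=\sum_{x\in\mathcal C}(x-a)^{-1}$, let $y$ be the unit vector proportional to $(\sqrt{\sigma_a}\,\overline{\Phi(a)})_a$, and let $F(\xi)=\sum_ay_a\sqrt{\sigma_a}/(\xi-a)$. By subharmonicity and the Cauchy--Schwarz inequality,
$$\int|F|^2d\mathfrak m\geq nA^{-3/2}\cdot\frac1A\Big|\sum_{x\in\mathcal C}F(x)\Big|^2=\frac nA\sum_{a\in Z}\varrho(a)^{-1/2}|\Phi(a)|^2 .$$
Let $r=4^j$ with $n\leq j<2n$. There are $A/\sqrt r$ intervals $[lr,(l+1)r)$, $l\in\Z$, each containing $\sqrt r$ points of $\mathcal C$. The box $[lr,(l+1)r)\times[r,2r)$ above such an interval contains $r^2$ points $a\in Z$. At these points $\varrho(a)\leq4r$ and
$$\operatorname{Im}\Phi(a)=\sum_{x\in\mathcal C}\frac{\operatorname{Im}a}{|x-a|^2}\geq\frac1{5\sqrt r}.$$
The boxes are disjoint, and each of the $n$ values of $j$ contributes $\gtrsim A$ to the sum over $Z$. This proves (3).
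\end{proof}

We now insert very small copies of these examples into the standard Fock space.

\begin{proof}[Proof of Theorem \ref{sharp}]
By dilation we may take $\alpha=1$.

\emph{Step 1: the weight.} Let $z_n=4^{7n}$ and $\kappa_n(z)=e^{z_nz-z_n^2/2}$, so that $|\kappa_n(z)|^2=e^{|z|^2-|z-z_n|^2}$. Take the $n$th example from Lemma \ref{model} and call its kernel $S_n$. For a small parameter $r_n>0$, let $Z_n$ and $\mathfrak m_n$ be the images of $Z$ and $\mathfrak m$ under $\zeta\mapsto z_n+r_n\zeta$. For $c=z_n+r_na\in Z_n$ put
$$\gamma_c=r_n\sqrt{\sigma_a},\qquad\epsilon_c=\exp\left(-\tfrac12\gamma_c^{-2}\right).$$
We take $r_n$ so small that $4^{3n}r_n\leq1/4$, $\sum_{c\in Z_n}\gamma_c^2\leq1$ and $\epsilon_c\leq r_n^2/4$. A further restriction is imposed in Step 2.

Let $\phi_0$ be the convolution of $\log|z|^2$ with a smooth radial probability density on the unit disk. It is smooth and subharmonic, and $\vartheta_0=|z|^2e^{-\phi_0}$ is at most $1$ and equals $1$ for $|z|\geq1$. With products over $c\in\bigcup_nZ_n$, define
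$$\Pi(z)=\prod_c\left(1-\frac zc\right),\qquad\vartheta(z)=\prod_c\vartheta_0\left(\frac{z-c}{\epsilon_c}\right),\qquad w=\frac{e^{-|z|^2}\vartheta}{\pi|\Pi|^2}.$$
Since $\sum_c|c|^{-1}<\infty$, $\Pi$ is entire and $|\Pi(z)|\leq e^{C|z|}$. The disks $D(c,\epsilon_c)$ are disjoint. The function $\varphi=-\log w-|z|^2$ is harmonic outside them, and near each of them it differs from $\phi_0((z-c)/\epsilon_c)$ by a harmonic function. So $\varphi$ is smooth and subharmonic. As $\Pi\in F^2_w$, the weight is admissible.

Division by $\Pi$ maps $F^2_w$ isometrically onto the space $\mathcal M$ of meromorphic functions $g$ whose poles are simple and lie in $\bigcup_nZ_n$, and for which $\|g\|^2=\frac1\pi\int|g|^2e^{-|z|^2}\vartheta\,dA<\infty$.

\emph{Step 2: an almost orthonormal basis of $\mathcal M$.} Consider the functions
$$v_j(z)=\frac{z^j}{\sqrt{j!}}\quad(j\geq0),\qquad v_c(z)=\frac{\gamma_c\kappa_n(z)}{z-c}\quad(c\in Z_n).$$
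Let $I+G$ be their Gram matrix, and let $W$ be the diagonal matrix with entries $W_j=(1+j)^{1/2}$ and $W_c=z_n$ for $c\in Z_n$. We claim that the $r_n$ can be chosen so that $\|WGW\|\leq1/2$. Indeed, $\sum_j(1+j)|v_j|^2=(1+|z|^2)e^{|z|^2}$, so Minkowski's inequality gives, for $c\in Z_n$,
\begin{align*}
\Big(\sum_{j,k}(1+j)(1+k)|G_{jk}|^2\Big)^{1/2}&\leq\int(1+|z|^2)(1-\vartheta)\,dA\lesssim\sum_{c'}|c'|^2\epsilon_{c'}^2,\\
\Big(\sum_j(1+j)|G_{jc}|^2\Big)^{1/2}&\leq\gamma_c\int\frac{(1+|z|)e^{-|z-z_n|^2/2}}{|z-c|}\,dA\lesssim z_n\gamma_c .
\end{align*}
For any two distinct poles, $|G_{cc'}|\lesssim\gamma_c\gamma_{c'}\log(2+|c-c'|^{-1})$. Integration in polar coordinates about $c$ gives
$$\|v_c\|^2=\gamma_c^2\left(2e^{-|c-z_n|^2}\log\frac1{\epsilon_c}+O(1)\right)=e^{-|c-z_n|^2}+O(\gamma_c^2).$$
For fixed $n$, the numbers $\gamma_c$, $|c-z_n|$ and $|c-c'|$, with $c\neq c'$ in $Z_n$, are fixed multiples of $r_n$. It follows that the Hilbert--Schmidt norm of $WGW$ is at most $\sum_n\delta_n+(\sum_n\delta_n)^2$, where $\delta_n$ depends only on $n$ and $r_n$, and tends to $0$ with $r_n$. This proves the claim. In particular, the functions $v_i$ form a Riesz sequence.

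To see that they are complete, let $g\in\mathcal M$ and put $x_c=\gamma_c^{-1}\operatorname{Res}_c(g/\kappa_n)$ for $c\in Z_n$. The annuli $\epsilon_c<|z-c|<r_n/2$ are disjoint, lie in $D(z_n,1)$, and $\vartheta=1$ on them. The integral of $|g|^2e^{-|z|^2}$ over such an annulus is
$$\gtrsim\gamma_c^2|x_c|^2\log\frac{r_n}{2\epsilon_c}\geq\frac14|x_c|^2 .$$
Thus $(x_c)\in\ell^2$, and $g_0=g-\sum_cx_cv_c$ is an entire function in $\mathcal M$. By subharmonicity of $|g_0/\kappa_n|^2$, the integral of $|g_0|^2e^{-|z|^2}$ over $D(z_n,1)$ is controlled by the integral over $2<|z-z_n|<3$, where $\vartheta=1$. So $g_0$ belongs to the standard Fock space, and hence to the closed span of the $v_j$.

\emph{Step 3: the kernel.} By Step 2, the reproducing kernel of $\mathcal M$, away from the poles, is
$$B(z,\xi)=\sum_{i,k}\big((I+G)^{-1}\big)_{ik}v_i(z)\overline{v_k(\xi)},$$
and $K(z,\xi)=\Pi(z)\overline{\Pi(\xi)}B(z,\xi)$. Let $B_0(z,\xi)=\sum_iv_i(z)\overline{v_i(\xi)}$. Then $B(z,z)\asymp B_0(z,z)\geq e^{|z|^2}$. Also,
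\begin{equation}\label{cluster}
\sum_{c\in Z_n}|v_c(z)|^2\leq e^{|z|^2-|z-z_n|^2},\qquad|z-z_n|\geq2 .
\end{equation}
This and the maximum principle on the disks $D(z_n,2)$ show that $F^2_w$ has order at most $2$. It also follows that $\sum_{c\in Z_n}|v_c(z)|^2\lesssim e^{-|z-z_n|^2}B_0(z,z)$ for all $z$. Since $\sum_j|v_j|^2/(1+j)=(e^{|z|^2}-1)/|z|^2$, we conclude that
\begin{equation}\label{Winv}
\sum_iW_i^{-2}|v_i(z)|^2\lesssim(1+|z|)^{-2}B_0(z,z).
\end{equation}

Write $z'=(z-z_n)/r_n$ and $\xi'=(\xi-z_n)/r_n$. The part of $B_0$ formed by the $v_j$ and the $v_c$, $c\in Z_n$, is
$$B_n(z,\xi)=\kappa_n(z)\overline{\kappa_n(\xi)}\left(e^{(z-z_n)\overline{(\xi-z_n)}}+S_n(z',\xi')\right).$$
We claim that for $\xi\in D(z_n,1)$,
\begin{equation}\label{error}
|B(z,\xi)-B_n(z,\xi)|^2\lesssim\frac{B_0(z,z)B_n(\xi,\xi)}{z_n^2(1+|z|)^2}.
\end{equation}
By \eqref{cluster}, $B_0(\xi,\xi)\asymp B_n(\xi,\xi)$. The Neumann series and $W\geq I$ give $\|W((I+G)^{-1}-I)W\|\leq1$, so \eqref{Winv} yields the required bound for $B-B_0$. For $B_0-B_n$ it follows from the Cauchy--Schwarz inequality, \eqref{Winv}, \eqref{cluster} and the estimate $\sum_{l\neq n}z_l^2e^{-|\xi-z_l|^2}\lesssim z_n^{-2}$.

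\emph{Step 4: the measures.} Let $d\mu_n=|\Pi\kappa_n|^{-2}d\mathfrak m_n$, which is supported in $D(z_n,1)$. Away from the poles,
$$\widetilde{\mu_n}(z)=\frac1{B(z,z)}\int|B(z,\xi)|^2|\kappa_n(\xi)|^{-2}d\mathfrak m_n(\xi).$$
By Lemma \ref{model}(2), $\int B_n(\xi,\xi)|\kappa_n(\xi)|^{-2}d\mathfrak m_n\lesssim z_n$. Hence \eqref{error} and Lemma \ref{model}(1) give
$$\widetilde{\mu_n}(z)\lesssim\frac{e^{2|z-z_n|}+S_n(z',z')}{e^{|z-z_n|^2}+S_n(z',z')}+\frac1{z_n(1+|z|)^2}.$$
The first fraction is bounded, and $S_n(z',z')\leq1$ when $|z-z_n|\geq2$. By continuity we obtain, for all $z\in\C$,
\begin{equation}\label{mun}
\widetilde{\mu_n}(z)\lesssim\mathbf 1_{D(z_n,z_n/2)}(z)+\frac1{z_n(1+|z|)^2}.
\end{equation}
On the other hand, Lemma \ref{model}(3) provides functions $f_n=\Pi\sum_{c\in Z_n}y_cv_c$, with $\sum|y_c|^2=1$, such that
\begin{equation}\label{fn}
\int|f_n|^2d\mu_n\gtrsim n^2\asymp\log^2z_n .
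\end{equation}
By Step 2, $\|f_n\|\asymp1$ and $f_n\to0$ weakly. Finally, let $\mu=\sum_nt_n\mu_n$. By \eqref{mun} and \eqref{fn}, the choice $t_n=1$ proves (a), the choice $t_n=\min\{1,\eta(z_n/2)n^{-2}\}$ proves (b), and the choice $t_n=n^{-2}$ proves (c).
\end{proof}

If subharmonicity is dropped, the symbol in (c) can be made bounded.

\begin{corollary}
There are a smooth positive admissible weight $w'$, with $F^2_{w'}$ of order at most $2$, and a smooth function $0\leq\psi\leq1$ such that the Toeplitz operator on $F^2_{w'}$ with symbol $\psi w'dA$ is not compact, although its Berezin transform is $O(\log^{-2}|z|)$.
\end{corollary}
\begin{proof}
The measure constructed for (c) has the form $d\mu=w_1dA$ with $w_1$ smooth, and $T=T_\mu$ is bounded by Theorem \ref{ess}. Let $w'=w+w_1$ and $\psi=w_1/w'$. The norms of $F^2_{w'}$ and $F^2_w$ are equivalent, so the embedding into $L^2(\mu)$ is still not compact. The new kernels are $K'_z=(I+T)^{-1}K_z$. Hence $K'(z,z)\asymp K(z,z)$ and
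$$\int|K'_z|^2d\mu=\langle T(I+T)^{-2}K_z,K_z\rangle\leq\widetilde\mu(z)K(z,z),$$
which gives the required decay.
\end{proof}

\section{Applications}\label{app}

\subsection{Polynomials}
Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. Let $\omega$ be any positive measure on $\C$ for which $L^2(\omega)$ induces a norm on $\mathcal P_d$. The reproducing kernel is then the Christoffel--Darboux kernel of $\omega$.

\begin{corollary}
There is an absolute constant $C$ such that for all $d$, $\omega$, $\mu$ and $p\in\mathcal P_d$,
$$\int|p|^2d\mu\leq C\log^2(d+2)\left(\sup_{z\in\C}\int|k_z|^2d\mu\right)\int|p|^2d\omega .$$
The factor $\log^2(d+2)$ cannot be replaced by $o(\log^2d)$.
\end{corollary}
\begin{proof}
The space $\mathcal P_d$ satisfies \eqref{div} and $\lambda(\C)=d+1$, so the inequality follows from \eqref{disk} by letting $D$ exhaust $\C$.

For sharpness, take the data of Lemma \ref{model} and put $d=\#Z$, so that $\log d\asymp n$. The functions $y_0+\sum_ay_a\sqrt{\sigma_a}/(z-a)$, normed by the $\ell^2$ norm of $y$, have reproducing kernel $1+S$. On this space the Berezin transform of $\mathfrak m$ is $O(1)$, while $\|T_{\mathfrak m}\|\gtrsim n^2$. Substitute $\zeta=1/(z-z_*)$, where $|z_*|>2A^3$, and clear denominators. The space becomes $\mathcal P_d$, and the coordinates of $y$ become fixed multiples of the values of the polynomial at $d+1$ distinct points. The norm is therefore that of $L^2(\omega)$ for a measure with $d+1$ atoms. Transporting $\mathfrak m$ accordingly preserves the operator norm and the supremum of the Berezin transform.
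\end{proof}

\subsection{Weighted composition operators}
For entire functions $\varphi$ and $\psi$, let $W_{\varphi,\psi}f=\psi\cdot(f\circ\varphi)$. If $\mu$ is the image of $|\psi|^2w\,dA$ under $\varphi$, then $\|W_{\varphi,\psi}f\|^2=\int|f|^2d\mu$. In particular $\widetilde\mu(z)=\|W_{\varphi,\psi}k_z\|^2$, and $\mu$ is locally finite whenever these numbers are all finite. Theorems \ref{ess} and \ref{schatten} thus give the following tests.

\begin{corollary}
Let $w$ be admissible and let $F^2_w$ have order at most $m$.
\begin{enumerate}
\item[(1)] If $\|W_{\varphi,\psi}k_z\|\log(e+|z|)$ is bounded, then $W_{\varphi,\psi}$ is bounded on $F^2_w$.
\item[(2)] If, in addition, this function vanishes at infinity, then $W_{\varphi,\psi}$ is compact.
\item[(3)] If $\|W_{\varphi,\psi}k_z\|\lesssim(1+|z|)^{-\gamma}$ for some $\gamma>0$, then $W_{\varphi,\psi}\in\mathcal S_p$ for all $p>m/\gamma$.
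\end{enumerate}
\end{corollary}

\end{document}
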